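\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}

\title{Lipschitz percolation of increasing events for Poisson random walks by a Peierls argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson system of particles performs independent random walks on $\Z^d$, $d\ge2$, among uniformly elliptic conductances. Space-time is cut into cells, and a cell is called good if a given increasing local event occurs in it. Gracar and Stauffer showed by a multi-scale analysis that, when this event is likely enough, the good cells contain a two-sided Lipschitz surface. We give a short proof that needs no renormalization and no mixing theorem. Poisson thinning decouples the cells of a sparse set, a last-exit rule selects a sparse set of bad cells from any path that obstructs the surface, and one union bound finishes the argument. The same union bound shows that the surface surrounds the origin, with the known rates of decay.
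\end{abstract}

\section{Introduction}\label{sec:intro}

Give each site of $\Z^d$ an independent Poisson number of particles, and let the particles move as independent continuous-time random walks. These \emph{Poisson random walks} are a basic model of a mobile population. Kesten and Sidoravicius \cite{KS05} proved that an infection which is passed on whenever two particles meet spreads through this population at linear speed. The obstacle, in this problem and many others, is that the system forgets slowly: a ball of radius $r$ that is short of particles remains so for a time of order $r^2$. The unfavorable regions of space-time therefore cannot be dominated by independent percolation, and the usual remedy is a multi-scale argument \cite{KS05,KS06,HHSST,BHSST}.

Gracar and Stauffer \cite{GS} condensed this remedy into one theorem. Cut space-time into cells, and call a cell good if a prescribed increasing local event occurs there. If the event is likely enough, then the good cells contain a \emph{two-sided Lipschitz surface}. This result has been used to study the spread and survival of infections \cite{GSb,BS,G26}, and it has been carried over to fractal graphs \cite{DGG}. The proofs in \cite{GS,DGG} build a hierarchy of tessellations, with a different density of particles at each scale. They pass from one scale to the next by a local mixing theorem, and then count paths made of cells of all scales. We know of no proof along other lines.

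Our aim is to prove the theorem by a Peierls argument on the original cells. The only outside result we use, apart from basic properties of Poisson processes, is the Gaussian upper bound for a single random walk. One lower bound on the parameters, which is implicit in \cite{GS}, has to be stated; see Remarks~\ref{rem:compare} and~\ref{rem:example}.

The proof has two ideas. First, take a set of cells and assign each particle to the earliest of them in which it appears. Different cells then receive independent families of particles. If the set is \emph{sparse}, meaning that no box contains more than a fixed quota of its cells, then after discarding some of the cells each remaining one keeps nearly all of its particles. So $m$ sparse cells are all bad with probability exponentially small in $m$.

Second, the surface can only be obstructed by long paths that climb through bad cells. We walk along such a path and mark its bad cells. Whenever a box reaches its quota of marks, we jump to the last visit of the path to that box. The marks are sparse by construction. A long jump occurs only after many marks, so there are only $C^m$ possible sequences of $m$ marks. Boxes of all sizes enter this deterministic rule, but there is no induction on scales and there are no events attached to large boxes.

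Several ingredients come from earlier work. The description of the surface by paths is due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}; see also \cite{GH} and, for two sheets, \cite{GS}. Giving up a little density to gain independence is the sprinkling method \cite{Sz,HHSST,BHSST,GSb}, and sorting Poisson trajectories by the first set they visit is a standard device for random interlacements. A union bound over well spread subsets of a path is the idea behind R\'ath's short proof of the phase transition for interlacements \cite{Rath} and the coarse-graining of Goswami, Rodriguez and Severo \cite{GRS}; well separated cells are also used in \cite{GS}. Quotas on dyadic boxes come from the proof of Frostman's lemma, and Section~\ref{sec:surround} uses a selection in the manner of Vitali's covering lemma. What we add is the last-exit rule, and the observation that thinning alone decouples the sets it produces.

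\section{Setting and statement of the results}\label{sec:setting}

{\bf Poisson random walks.}
Let $d\ge2$. Each nearest-neighbor edge of $\Z^d$ has a conductance $\mu_{x,y}=\mu_{y,x}$, and for some constant $C_M$
\begin{equation}\label{eq:elliptic}
C_M^{-1}\le\mu_{x,y}\le C_M\qquad\text{for all }x\sim y.
\end{equation}
The conductances are fixed throughout, so the results apply to each realization of random conductances satisfying \eqref{eq:elliptic}. Put $\mu_x=\sum_{y\sim x}\mu_{x,y}$, and let $\bP_x$ be the law of the walk $X$ started at $x$ which jumps from $y$ to $y'\sim y$ at rate $\mu_{y,y'}/\mu_y$. Fix $\lambda_0>0$ and put $\lambda(x)=\lambda_0\mu_x$. At time $0$ the particles form a Poisson process of intensity $\lambda$, and they move as independent copies of $X$.

This system is stationary, and we run it for all real times. The trajectories of the particles then form a Poisson process on the space of two-sided paths. By reversibility, its intensity measure has the following description for every fixed time $t$:
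\begin{equation}\label{eq:markov}
\parbox{0.85\linewidth}{the set $\{X_t=x\}$ has mass $\lambda(x)$, and conditionally on this set the future $(X_{t+s})_{s\ge0}$ and the past $(X_{t-s})_{s\ge0}$ are independent walks started at $x$.}
\end{equation}

{\bf Tessellation.}
Fix $\ell\ge1$, $\beta>0$ and an integer $\eta\ge1$. A \emph{cell} is a pair $v=(i,\tau)\in\Z^d\times\Z$, which stands for the region $\prod_{j=1}^d[i_j\ell,(i_j+1)\ell]\times[\tau\beta,(\tau+1)\beta]$. Its \emph{super cube} and \emph{super interval} are
\[
K_v=\Z^d\cap\prod_{j=1}^d\big[(i_j-\eta)\ell,(i_j+\eta+1)\ell\big]
\qquad\text{and}\qquad [t_v,t_v+\eta\beta],\quad\text{where }t_v=\tau\beta .
\]
We write $|\cdot|$ for the supremum norm, both for sites and for cells, and $Q_R=[-R/2,R/2]^d$.

{\bf Events.}
For each cell $v$ we are given an event $E(v)$. It is \emph{restricted} to the super cell: it is determined by the trajectories, during $[t_v,t_v+\eta\beta]$, of the particles that are in $K_v$ at time $t_v$. It is also \emph{increasing}: it is preserved when particles are added. The cell $v$ is \emph{good} if $E(v)$ occurs and \emph{bad} if not.

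For $0<t\le\eta\beta$, let $\nu_v(\zeta,Q_R,t)$ be the probability of $E(v)$ when the particles in $K_v$ at time $t_v$ form a Poisson process of intensity $\zeta$ and perform independent walks, each conditioned to keep its displacement in $Q_R$ during $[t_v,t_v+t]$.

{\bf Two-sided Lipschitz surface.}
Choose one of the $d$ spatial coordinates of a cell and call it the \emph{height} $h\in\Z$. The other coordinates, including time, form the \emph{base} $b\in\Z^d$. We also write cells as $(b,h)$, and $\LL$ is the set of cells of height $0$.

\begin{mydef}
A \emph{two-sided Lipschitz surface} is a set $F=\{(b,F_+(b)),(b,F_-(b)):b\in\Z^d\}$, where $F_\pm:\Z^d\to\Z$ satisfy $F_-\le0\le F_+$ and $|F_\pm(b)-F_\pm(b')|\le1$ whenever $\|b-b'\|_1=1$. It \emph{surrounds the origin at distance $r$} if it meets every nearest-neighbor path of cells from $0$ to a cell $v$ with $\|v\|_1>r$.
\end{mydef}

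{\bf Results.}
Under condition (b), the following is the theorem of Gracar and Stauffer \cite[Theorem~2.1]{GS}.

\begin{thrm}\label{thm:main}
Let $d\ge2$, assume \eqref{eq:elliptic}, and fix $\epsilon\in(0,1)$. There are constants $c_1\ge1$ and $c_2>0$, depending only on $d$ and $C_M$, and a number $\alpha_0$, depending only on $d$, $C_M$, $\epsilon$, $\eta$ and $\beta/\ell^2$, for which the following is true. Suppose that one of these two conditions holds.
\begin{enumerate}
\item[(a)] When $\lambda$ is replaced by $(1-\epsilon/2)\lambda$, each cell is bad with probability at most $e^{-\alpha_0}$.
\item[(b)] For some $t\in(0,\eta\beta]$ and some $w$ with
\begin{equation}\label{eq:w}
w\ge\sqrt{\frac{\eta\beta}{c_2\ell^2}\log\frac{8c_1}{\epsilon}}
\qquad\text{and}\qquad
w\ell\ge\frac1{c_2}\log\frac{8c_1}{\epsilon},
\end{equation}
each cell $v$ satisfies
\[
\log\left(\frac1{1-\nu_v((1-\epsilon)\lambda,Q_{w\ell},t)}\right)\ge\alpha_0 .
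\]
\end{enumerate}
Then almost surely there is a two-sided Lipschitz surface $F$ all of whose cells are good.
\end{thrm}

Our method also recovers \cite[Theorems~2.2 and~2.3]{GS}. Put $\varphi(r)=r/\log^3(r+3)$ if $d=2$, and $\varphi(r)=r$ if $d\ge3$.

\begin{thrm}\label{thm:surround}
In Theorem~\ref{thm:main}, the surface can be chosen so that, for some $c=c(d)>0$ and all $r\ge1$,
\[
\PP[F\text{ does not surround the origin at distance }r]\le2e^{-c\varphi(r)},
\]
and so that almost surely every connected component of $\LL\setminus F$ is finite.
\end{thrm}

These are the rates of decay in $r$ found in \cite{GS}, where the constant in the exponent may depend on all the parameters.

\begin{remark}\label{rem:compare}
We compare condition (b) with the hypotheses of \cite{GS}. The bound on $\nu_v$ is required for every cell, which is how it is used there, and we need no translation invariance. The statement in \cite{GS} has $t=\beta$ and the proof has $t=\eta\beta$; both are allowed here. We do not need their two further assumptions, that $\beta/\ell^2$ is small and that
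\begin{equation}\label{eq:density}
C_M^{-1}\epsilon^2\lambda_0\ell^d\ge\alpha_0 .
\end{equation}
The second inequality in \eqref{eq:w} is absent from their statement. Their proof does use it, up to a constant factor: it applies the exit time bound \cite[Lemma~5.2]{GS}, which here requires $\eta\beta>cw\ell$. The inequality holds automatically once $\ell$ is large. For a given $\lambda_0$, condition \eqref{eq:density} with a large $\alpha_0$ forces $\ell$ to be large. So Theorem~\ref{thm:main} contains the statement of \cite{GS} exactly as written, if $\alpha_0$ may depend on the constant $\lambda_0$.
\end{remark}

\begin{remark}\label{rem:example}
If $\alpha_0$ is to be independent of $\lambda_0$, as ours is, the second inequality in \eqref{eq:w} cannot be omitted, whatever the values of $c_1$ and $c_2$. Take unit conductances, $\ell=\eta=w=1$ and $t=\beta=c_2/\log(8c_1/\epsilon)$. Choose $\epsilon$ so small that $\beta$ is as small as desired and $e^{-\beta}<1-3\epsilon$. Let $E(i,\tau)$ be the event that at least $(1-2\epsilon)\lambda(i)$ particles remain at the site $i$ throughout $[\tau\beta,(\tau+1)\beta]$. A particle with displacement in $Q_1$ does not move. Hence, as $\lambda_0\to\infty$, we have $\nu_v\to1$ and \eqref{eq:density} holds, but $\PP[E(v)]\to0$. The cells with $\tau=0$ are independent, so for large $\lambda_0$ they contain no infinite path of good cells, even with diagonal steps. Thus there is no surface.
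\end{remark}

Section~\ref{sec:surface} describes the surface in terms of paths. Section~\ref{sec:sparse} bounds the probability that a sparse set is bad, and Section~\ref{sec:paths} extracts a sparse set from a path. Theorems~\ref{thm:main} and~\ref{thm:surround} are proved in Sections~\ref{sec:main} and~\ref{sec:surround}. The appendix contains two standard estimates for a single walk.

\section{Two-sided Lipschitz surface from paths}\label{sec:surface}

This section is deterministic, and follows \cite{DDGHS,GS}.

\begin{mydef}
An \emph{admissible path} is a sequence of cells $z_0,\dots,z_T$, with $T\ge0$ and $z_0\in\LL$, in which each step, from $(b,h)$ to $(b',h')$ say, has $|h'-h|=1$ and is of one of two kinds:
\begin{itemize}
\item \emph{vertical}: $b'=b$, $|h'|=|h|+1$, and $(b,h)$ is bad;
\item \emph{diagonal}: $\|b'-b\|_1=1$ and $|h'|=|h|-1$.
\end{itemize}
Let $F_+(b)$ and $F_-(b)$ be the supremum and the infimum of the heights $h$ for which some admissible path ends at $(b,h)$.
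\end{mydef}

\begin{lemma}\label{lem:surface}
If $F_+$ and $F_-$ are finite everywhere, they define a two-sided Lipschitz surface $F$ of good cells.
\end{lemma}

\begin{proof}
Paths with $T=0$ give $F_-\le0\le F_+$. Take an admissible path ending at $(b,F_+(b))$. This cell is good, since otherwise a vertical step would reach $(b,F_+(b)+1)$. Let $\|b'-b\|_1=1$. If $F_+(b)\ge1$, a diagonal step shows that $F_+(b')\ge F_+(b)-1$, and if $F_+(b)=0$ this inequality is trivial. The same arguments apply to $F_-$.
\end{proof}

\section{Sparse sets of bad cells}\label{sec:sparse}

For a finite measure $\xi$ on trajectories of duration $\eta\beta$ starting in $K_v$, let $\pi_v(\xi)$ be the probability that $E(v)$ fails when the trajectories form a Poisson process of intensity $\xi$. Since $E(v)$ is increasing, superposition of Poisson processes gives
\begin{equation}\label{eq:monotone}
\pi_v(\xi')\le\pi_v(\xi)\qquad\text{whenever }\xi'\ge\xi .
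\end{equation}
Define
\[
p=\sup_v\,\pi_v\Big((1-\epsilon/2)\sum_{x\in K_v}\lambda(x)\bP_x\Big),
\]
so that condition (a) says $p\le e^{-\alpha_0}$. We measure the interaction between two cells by
\[
g(u,v)=\max_{x\in K_v}\bP_x\big[X_{|t_v-t_u|}\in K_u\big].
\]

\begin{lemma}\label{lem:thinning}
Let $v_1,\dots,v_m$ be distinct cells with $t_{v_1}\le\dots\le t_{v_m}$. If $\sum_{a<j}g(v_a,v_j)\le\epsilon/2$ for every $j$, then they are all bad with probability at most $p^m$.
\end{lemma}

\begin{proof}
Let $\Omega_j$ be the set of trajectories that are in $K_{v_j}$ at time $t_{v_j}$, and let $\Omega_j^*=\Omega_j\setminus\bigcup_{a<j}\Omega_a$. Let $A_j$ be the event that $E(v_j)$ fails after we delete all particles whose trajectories are not in $\Omega_j^*$. If $v_j$ is bad then $A_j$ occurs, because $E(v_j)$ is increasing. The sets $\Omega_j^*$ are disjoint, so the events $A_j$ are independent.

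Consider a trajectory that is at $x\in K_{v_j}$ at time $t_{v_j}$. Whether it lies in $\bigcup_{a<j}\Omega_a$ is determined by its past. By \eqref{eq:markov}, this has conditional probability $f(x)\le\sum_{a<j}g(v_a,v_j)\le\epsilon/2$, and is independent of its future. So the futures of the trajectories in $\Omega_j^*$ form a Poisson process of intensity $\sum_{x\in K_{v_j}}(1-f(x))\lambda(x)\bP_x$. Now \eqref{eq:monotone} gives $\PP[A_j]\le p$.
\end{proof}

For $k\ge0$, a \emph{box of level $k$} is a set of cells of the form
\[
\prod_{j=1}^d\big[a_j2^k,(a_j+1)2^k\big)\times\big[a_04^k,(a_0+1)4^k\big),\qquad a_0,\dots,a_d\in\Z,
\]
where the last factor is time. The boxes of each level partition the cells, and two boxes are either disjoint or nested. A box of level $0$ is a single cell.

\begin{mydef}
The \emph{quota} of a box of level $k$ is $n_k=\lceil2^{dk}/(k+1)^2\rceil$. A set of cells is \emph{sparse} if no box contains more of its cells than the quota of that box.
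\end{mydef}

The quotas are chosen so that $\sum_kn_k2^{-dk}$ and $\sum_k2^k/n_k$ both converge, which is possible because $d\ge2$. The first sum controls the interaction, and the second will control the jumps in Section~\ref{sec:paths}.

\begin{prop}\label{prop:sparse}
There is an integer $N$, depending only on $d$, $C_M$, $\epsilon$, $\eta$ and $\beta/\ell^2$, such that for every sparse set $S$ of $m$ cells
\[
\PP[\text{all cells of $S$ are bad}]\le p^{m/N}.
\]
\end{prop}

\begin{proof}
In this proof, constants may depend on $d$, $C_M$, $\eta$ and $\beta/\ell^2$. For distinct cells $u=(i,\tau)$ and $v=(i',\tau')$ let $\rho=\rho(u,v)=\max\{|i-i'|,|\tau-\tau'|^{1/2}\}\ge1$. We claim that
\[
g(u,v)\le C\rho^{-d}.
\]
If $\rho\le4\eta+2$, this follows from $g\le1$. Otherwise let $x\in K_v$, $y\in K_u$ and $s=|t_v-t_u|$. Either $s^{1/2}=\rho\beta^{1/2}$, or $|x-y|\ge(\rho-2\eta-1)\ell\ge\rho\ell/2$. In both cases Lemma~\ref{lem:walk}(i) gives $\bP_x[X_s=y]\le C(\rho\ell)^{-d}$. As $K_u$ has at most $((2\eta+2)\ell)^d$ sites, the claim follows.

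The cells $u$ with $\rho(u,v)<2^k$ are covered by $3^{d+1}$ boxes of level $k$. Hence, for each $v\in S$,
\[
\sum_{u\in S\setminus\{v\}}g(u,v)\le C\sum_{k\ge1}3^{d+1}n_k2^{-d(k-1)}=:C_*<\infty .
\]
Let $N=\lceil2C_*/\epsilon\rceil$. Go through $S$ in order of time, breaking ties arbitrarily, and give each cell one of $N$ colors. When $v$ is reached, the earlier cells of at least one color contribute at most $C_*/N\le\epsilon/2$ to the sum above; give $v$ such a color. Each color class then satisfies the hypothesis of Lemma~\ref{lem:thinning}, and one class has at least $m/N$ cells.
\end{proof}

\section{Analysis of admissible paths}\label{sec:paths}

This section is again deterministic. Given a sequence of cells $v_1,\dots,v_m$, call a box \emph{full at step $j$} if the number of terms among $v_1,\dots,v_j$ that it contains is at least its quota. Let $B_j$ be the largest box that contains $v_j$ and is full at step $j$, and let $k_j$ be its level. This box exists because $n_0=1$ and $n_k\to\infty$, and it depends only on $v_1,\dots,v_j$.

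\begin{mydef}
The sequence $v_1,\dots,v_m$ is \emph{evasive} if $v_{j'}\notin B_j$ whenever $j<j'$.
\end{mydef}

\begin{lemma}\label{lem:evasive}
The terms of an evasive sequence $v_1,\dots,v_m$ are distinct and form a sparse set. Moreover, for some $C=C(d)$,
\[
\sum_{j=1}^m2^{k_j}\le12m
\qquad\text{and}\qquad
\sum_{j=1}^m4^{k_j}\le
\begin{cases}Cm\log^3(m+3),&d=2,\\ Cm,&d\ge3.\end{cases}
\]
\end{lemma}

\begin{proof}
The terms are distinct because $v_j\in B_j$. Suppose that $v_j$ is the $n_k$-th term to fall in a box $B$ of level $k$. Then $B$ is full at step $j$, so $B\subseteq B_j$ and no later term lies in $B$. This proves sparseness.

The boxes $B_j$ are distinct, since $v_{j'}\in B_{j'}\setminus B_j$ for $j<j'$. Those of level $k$ are therefore disjoint, and each contains $n_k$ terms. So there are at most $m/n_k$ of them, and none if $n_k>m$. It follows that
\[
\sum_j2^{k_j}\le m\sum_{k\ge0}(k+1)^22^{-k}=12m,
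\qquad
\sum_j4^{k_j}\le m\sum_{k:\,n_k\le m}(k+1)^22^{-(d-2)k}.
\]
For $d\ge3$ the last sum is bounded. For $d=2$ we use that $n_k\le m$ implies $k+1\le C\log(m+3)$.
\end{proof}

The next lemma is the last-exit rule. Theorem~\ref{thm:main} needs only the case $m_0=0$.

\begin{lemma}\label{lem:marking}
Let $v_1,\dots,v_{m_0}$ be an evasive sequence, possibly empty. Let $z_0,\dots,z_T$, $T\ge1$, be an admissible path that avoids $B_1,\dots,B_{m_0}$. Then we can append bad cells $v_{m_0+1}=z_0,v_{m_0+2},\dots,v_m$ of this path so that the sequence remains evasive and
\[
\sum_{j=m_0+1}^{m-1}|v_{j+1}-v_j|^{1/2}\le3\sum_{j=m_0+1}^m2^{k_j},
\qquad
|z_T-z_0|\le3\sum_{j=m_0+1}^m4^{k_j}.
\]
\end{lemma}

\begin{proof}
The first step of the path is vertical, so $z_0$ is bad. Put $s_{m_0+1}=0$. Given $s_j$, put $v_j=z_{s_j}$, which determines $B_j$, and let $s_j'\ge s_j$ be the last index $s$ with $z_s\in B_j$. Let $s_{j+1}$ be the first index $s>s_j'$ such that the step from $z_s$ to $z_{s+1}$ is vertical. If there is none, stop with $m=j$ and put $s_{m+1}=T$. Each new cell is bad because a vertical step leaves it. The sequence is evasive because the path avoids the old boxes and does not visit $B_j$ after index $s_j'$.

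Let $e_j=s_{j+1}-s_j'\ge0$; below, all sums are over $m_0<j\le m$. We follow the absolute value of the height along the path. From $s_j$ to $s_j'$ it increases by at most $2^{k_j}-1$, because both cells lie in $B_j$ and height is a spatial coordinate. From $s_j'$ to $s_{j+1}$ it increases by at most $2-e_j$, because all of these $e_j$ steps except possibly the first are diagonal. It starts at $0$ and is never negative. Therefore
\[
\sum_je_j\le\sum_j(2^{k_j}+1)\le2\sum_j2^{k_j}.
\]
The box $B_j$ has diameter less than $4^{k_j}$ and each step has norm $1$, so $|z_{s_{j+1}}-z_{s_j}|\le4^{k_j}+e_j$. Summing this bound gives the second inequality of the lemma. Summing its consequence $|z_{s_{j+1}}-z_{s_j}|^{1/2}\le2^{k_j}+e_j$ gives the first.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A \emph{witness from} a cell $v_0$ is an evasive sequence $v_1,\dots,v_m$ of bad cells such that
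\begin{equation}\label{eq:witness}
\sum_{j=1}^m|v_j-v_{j-1}|^{1/2}\le14\sum_{j=1}^m2^{k_j}.
\end{equation}
Its \emph{reach} is $\sum_{j=1}^m4^{k_j}$. (The constant $14$ leaves room for Section~\ref{sec:surround}.) With $N$ as in Proposition~\ref{prop:sparse}, we set
\[
Z=\sum_{v\in\Z^{d+1}}e^{-|v|^{1/2}}<\infty,\qquad\alpha_0=N(169+\log Z).
\]

\begin{prop}\label{prop:peierls}
Suppose that $p\le e^{-\alpha_0}$. There is $c=c(d)>0$ such that, for every cell $v_0$ and every $r>0$,
\[
\PP[\text{there is a witness from $v_0$ with reach at least $r$}]\le2e^{-c\varphi(r)}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:evasive}, the right-hand side of \eqref{eq:witness} is at most $168m$. So the number of evasive sequences of $m$ cells that satisfy \eqref{eq:witness} is at most
\[
\sum_{v_1,\dots,v_m}\exp\Big\{168m-\sum_{j=1}^m|v_j-v_{j-1}|^{1/2}\Big\}=e^{168m}Z^m .
\]
Each of them is a sparse set of $m$ cells, so it is entirely bad with probability at most $e^{-\alpha_0m/N}$, by Proposition~\ref{prop:sparse}. Hence a witness from $v_0$ with $m$ terms exists with probability at most $e^{-m}$. By Lemma~\ref{lem:evasive} again, reach at least $r$ requires $m\ge c\varphi(r)$. Now sum over these $m$.
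\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that (b) implies (a), with $c_1,c_2$ taken from Lemma~\ref{lem:walk}. Let $A$ be the event that a walk keeps its displacement in $Q_{w\ell}$ during $[0,t]$. Lemma~\ref{lem:walk}(ii), applied with $R=w\ell$ and $s=\eta\beta$, together with \eqref{eq:w} gives $\bP_x[A]\ge1-\epsilon/8$ for every $x$. Thus, as measures,
\[
(1-\epsilon)\,\bP_x[\,\cdot\mid A]\le\frac{1-\epsilon}{1-\epsilon/8}\,\bP_x\le(1-\epsilon/2)\,\bP_x .
\]
By \eqref{eq:monotone}, we get $p\le\sup_v\big(1-\nu_v((1-\epsilon)\lambda,Q_{w\ell},t)\big)\le e^{-\alpha_0}$.

Now assume (a) and fix $b\in\Z^d$. By Lemma~\ref{lem:marking}, an admissible path from $u\in\LL$ to a cell $z\ne u$ yields a witness from $u$ with reach at least $|z-u|/3$. By Proposition~\ref{prop:peierls}, almost surely the admissible paths from any one $u$ end in only finitely many cells. The same proposition bounds the probability that some admissible path leads from $u$ to a cell with base $b$ by $2\exp\{-c\varphi(|u-(b,0)|/3)\}$. This is summable over $u\in\LL$, so by the Borel--Cantelli lemma there are almost surely only finitely many such $u$. Hence $F_+(b)$ and $F_-(b)$ are almost surely finite, for every $b$, and Lemma~\ref{lem:surface} completes the proof.
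\end{proof}

\section{Proof of Theorem~\ref{thm:surround}}\label{sec:surround}

Let $F$ be the surface of Lemma~\ref{lem:surface}. Call a cell $(b,h)$ \emph{enclosed} if $F_-(b)<h<F_+(b)$. Every enclosed cell is close to an admissible path. We turn a long path of enclosed cells into a witness by applying the last-exit rule to several admissible paths in turn.

\begin{lemma}\label{lem:chain}
Let $y_0,\dots,y_M$ be enclosed cells with $|y_{a+1}-y_a|\le1$ for all $a<M$. Then there is a witness from $y_0$ with reach at least $|y_M-y_0|/41$.
\end{lemma}

\begin{proof}
For an admissible path $\gamma$, let $o(\gamma)$ be its first cell, and let $\delta(\gamma)$ be the largest distance from $o(\gamma)$ to a cell of $\gamma$. If $y_a=(b,h)$, choose an admissible path $\gamma$ that ends at $(b,F_+(b))$ if $h\ge0$, and at $(b,F_-(b))$ if $h<0$. Then $\delta(\gamma)\ge1$ and $|y_a-o(\gamma)|\le\delta(\gamma)$. Cut $\gamma$ at a cell at distance $\delta(\gamma)$ from $o(\gamma)$, which changes neither $o(\gamma)$ nor $\delta(\gamma)$. Doing this for each $a$ gives a finite family $\Gamma$ of admissible paths.

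For each $a$, let $\gamma_a\in\Gamma$ maximize $\delta(\gamma)$ subject to $|y_a-o(\gamma)|\le2\delta(\gamma)$, and write $\delta_a=\delta(\gamma_a)$. We claim that if $\gamma_a$ and $\gamma_{a'}$ both meet a box of diameter at most $D$, then
\begin{equation}\label{eq:vitali}
|y_{a'}-y_a|\le12\delta_a+4D .
\end{equation}
Indeed, $|y_a-o(\gamma_{a'})|\le3\delta_a+D+\delta_{a'}$. If $\delta_{a'}\ge3\delta_a+D$, then $\gamma_{a'}$ would be a better choice than $\gamma_a$ at $y_a$. So $\delta_{a'}<3\delta_a+D$, and $|y_{a'}-y_a|\le3\delta_a+D+3\delta_{a'}$ gives \eqref{eq:vitali}.

We build the witness in rounds, starting with the empty sequence and $a_1=0$. In round $q$, extend the current sequence by applying Lemma~\ref{lem:marking} to $\gamma_{a_q}$. Let $D_q\ge1$ be the sum of $4^{k_j}$ over the new terms. Then $\delta_{a_q}\le3D_q$, and each new box has diameter at most $D_q$. Let $a_q'\ge a_q$ be the largest index for which $\gamma_{a_q'}$ meets one of the new boxes. Stop if $a_q'=M$, and otherwise put $a_{q+1}=a_q'+1$. The paths used in later rounds have indices above $a_q'$, so they avoid the boxes of round $q$. Lemma~\ref{lem:marking} therefore applies in every round, and we obtain an evasive sequence $v_1,\dots,v_m$ of bad cells.

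By \eqref{eq:vitali} we have $|y_{a_q'}-y_{a_q}|\le40D_q$, and so $|y_{a_{q+1}}-y_{a_q}|\le41D_q$. Thus $|y_M-y_0|\le41\sum_qD_q=41\sum_j4^{k_j}$.

It remains to check \eqref{eq:witness} with $v_0=y_0$. Consecutive terms from the same round contribute at most $3\sum_j2^{k_j}$ in total, by Lemma~\ref{lem:marking}. The terms of round $q$ lie within distance $3\delta_{a_q}\le9D_q$ of $y_{a_q}$. So $|v_1-v_0|\le9D_1$, and the last term of round $q$ is within distance $50D_q+9D_{q+1}$ of the first term of round $q+1$. These pairs contribute at most
\[
(\sqrt{50}+3)\sum_qD_q^{1/2}\le11\sum_j2^{k_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surround}]
Every cell of $\LL\setminus F$ is enclosed. Along a nearest-neighbor path of cells, the quantities $F_+(b)-h$ and $h-F_-(b)$ change by at most $1$ at each step. So a path that starts in $\LL$ and avoids $F$ consists of enclosed cells. If $F$ does not surround the origin at distance $r$, Lemma~\ref{lem:chain} therefore gives a witness from $0$ with reach at least $r/(41(d+1))$. Proposition~\ref{prop:peierls} gives the stated bound, with a smaller $c$.

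Similarly, a cell in an infinite component of $\LL\setminus F$ has witnesses of arbitrarily large reach. For each cell this has probability zero.
\end{proof}

\begin{remark}
For $d\ge3$, both theorems remain true when the height is the time coordinate, as in \cite[Remark~2.1]{GS}. The height then varies by at most $4^k-1$ within a box of level $k$. Replace $2^{k_j}$ by $4^{k_j}$ in Lemma~\ref{lem:marking} and in \eqref{eq:witness}. Since $\sum_j4^{k_j}\le Cm$ for $d\ge3$, only the value of $\alpha_0$ changes.
\end{remark}

\appendix
\section{Appendix: Standard estimates for one walk}

Let $Y$ be the discrete-time walk that stays put with probability $1/2$, and otherwise moves from $x$ to $y\sim x$ with probability $\mu_{x,y}/\mu_x$. Under \eqref{eq:elliptic}, the weighted lattice satisfies volume doubling and the Poincar\'e inequality with constants depending only on $d$ and $C_M$. Delmotte's theorem \cite[Theorem~1.7]{Del} then gives
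\begin{equation}\label{eq:gauss}
\bP_x[Y_n=y]\le Cn^{-d/2}\exp\{-c|x-y|^2/n\}\qquad\text{for all }x,y\in\Z^d\text{ and }n\ge1.
\end{equation}
Here and below, the positive constants depend only on $d$ and $C_M$.

\begin{lemma}\label{lem:walk}
There are constants $C$, $c_1\ge1$ and $c_2>0$ such that, for all $x,y\in\Z^d$, $s\ge0$ and $R>0$,
\begin{enumerate}
\item[(i)] $\bP_x[X_s=y]\le C\max\{s^{1/2},|x-y|\}^{-d}$;
\item[(ii)] $\bP_x[X\text{ leaves }x+Q_R\text{ during }[0,s]]\le c_1\exp\{-c_2\min(R^2/s,R)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X_s=Y_{M_s}$, where $(M_s)$ is an independent Poisson process of rate $2$. For $x\ne y$, \eqref{eq:gauss} gives $\bP_x[Y_n=y]\le C|x-y|^{-d}$ for every $n$. For $s>0$, it gives
\[
\bP_x[X_s=y]\le\PP[M_s<s]+Cs^{-d/2}\le e^{-s/4}+Cs^{-d/2}.
\]
These two bounds prove (i).

For (ii) we may assume $R\ge1$, by enlarging $c_1$. Let $n=\lceil4s+R\rceil\le6\max(s,R)$. Summing \eqref{eq:gauss} over $y$ gives $\bP_x[|Y_k-x|\ge R/4]\le Ce^{-cR^2/n}$ for all $x$ and all $k\le n$. If $Y$ first leaves $x+Q_R$ at a time $k\le n$, then $|Y_n-x|\ge R/4$ or $|Y_n-Y_k|\ge R/4$. By the Markov property, $Y$ therefore leaves $x+Q_R$ within $n$ steps with probability at most $2Ce^{-cR^2/n}$. Finally, $R^2/n\ge\min(R^2/s,R)/6$ and $\PP[M_s>n]\le e^{2(e-1)s-n}\le e^{-R}$.
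\end{proof}

\end{document}
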